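\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{res}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}{\thmnumber{(#2)}\thmname{ #1}}
\newtheoremstyle{rem}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}{\thmnumber{(#2)}\thmname{ #1}}
\theoremstyle{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{rem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\G{\mathcal{G}}
\def\Orb{\mathcal{O}}
\def\q{\mathfrak{q}}
\def\dist{\operatorname{dist}}

\title{The mass threshold for stable positive standing waves of the $L^2$-critical and supercritical NLS on arbitrary bounded domains}
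\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much mass an orbitally stable positive standing wave of the focusing nonlinear Schr\"odinger equation can carry when the domain is free to vary. In the $L^2$-critical case, in dimension $N\ge2$, we show that there is a sharp universal threshold $\bar\rho$. Above it, every positive standing wave is unstable, on every bounded domain and in every bounded potential. Each mass below it is carried by a stable wave on some smooth domain, which can be taken star-shaped if $N\ge3$. On a ball the threshold is the mass $\rho_c$ of the free soliton. We prove that
\[
\rho_c<\bar\rho<\Big(1+\frac2N\Big)\rho_c,
\]
and that $\bar\rho<12.05$ in the plane, where $\rho_c\approx11.70$. Thus a boundary can stabilize a wave above the blow-up mass, but only slightly above it. A sharp threshold also exists in the supercritical case, for subdomains of a given ball. No well-posedness assumption is made.
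\end{abstract}

\section{Introduction}

This paper concerns the standing waves of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_t\Phi+\Delta\Phi-V(x)\Phi+|\Phi|^{p-1}\Phi=0 & \text{in }\Omega,\\
\Phi=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain (open and connected, not necessarily regular), $V\in L^\infty(\Omega)$ is real, and $1<p<2^*-1$. We are mainly interested in $V=0$; potentials will serve as a tool. For $N=2$ and $p=3$ the equation describes light in a hollow fiber with cross-section $\Omega$ \cite{FM}, and our question is how much power such a fiber can transmit in a stable mode.

The energy and the mass associated with \eqref{eq:nls} are
\[
\E(\Phi)=\int_\Omega\Big(\frac12|\nabla\Phi|^2+\frac12V|\Phi|^2-\frac{|\Phi|^{p+1}}{p+1}\Big)dx,\qquad \Q(\Phi)=\int_\Omega|\Phi|^2dx.
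\]
A \emph{positive standing wave} is a solution $e^{i\lambda t}U(x)$ with $\lambda\in\R$ and
\begin{equation}\label{eq:stat}
-\Delta U+(V+\lambda)U=U^p,\qquad U\in H^1_0(\Omega),\quad U>0.
\end{equation}
In the $L^2$-critical case $p=1+4/N$ we write $Z$ for the positive radial $H^1$ solution of $-\Delta Z+Z=Z^p$ in $\R^N$ \cite{Kw}, and we call $\rho_c=\int Z^2$ the \emph{critical mass}. Solutions of smaller mass remain bounded in $H^1$ \cite{We}. In smooth planar domains, blow-up occurs at mass $\rho_c$ \cite{BGT}, and it occurs for open sets of data with slightly larger mass \cite{PR}.

The stabilizing effect of the boundary was studied in \cite{FM,FSK}. For the unit ball $B_1$ and $V=0$, Noris, Tavares and Verzini \cite{NTV} determined the admissible masses. If $p=1+4/N$, a positive wave of mass $\rho$ exists exactly when $\rho<\rho_c$; it is unique, and it is stable provided that the Cauchy problem is well posed. If $p>1+4/N$, positive waves exist exactly up to some mass $\rho^*$, and those of least energy are stable for almost every such mass.

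On other domains the mass of a positive wave can exceed $\rho_c$, since the wave may have several peaks. Pierotti and Verzini \cite{PV} proved, by a blow-up argument, that on a fixed domain a bound on the Morse index gives a bound on the mass. Waves concentrating at a point, with mass close to $\rho_c$, are constructed in \cite{PPVV}, and Soave \cite{So} has recently obtained sign-changing waves of any mass in the ball. For narrow solitons in a potential, the asymptotic analysis of \cite{SFEB} finds masses above $\rho_c$ at maxima of the potential, where the soliton drifts away. These results leave two questions open: whether a stable wave can have mass larger than $\rho_c$, and whether the mass of stable waves is bounded independently of the domain. We answer both, for positive waves.

Well-posedness of \eqref{eq:nls} in $H^1_0$ is not known in this generality, and it is assumed in \cite{FSK,NTV}. We avoid the assumption by dealing with all weak solutions at once.

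\begin{definition}\label{def:stab}
A \emph{weak solution} is a weakly continuous map $\Phi:[0,T)\to H^1_0(\Omega,\C)$ that solves \eqref{eq:nls} in distributions, has constant mass, and satisfies $\E(\Phi(t))\le\E(\Phi(0))$. Let $U$ solve \eqref{eq:stat} and set $\Orb=\{e^{i\vartheta}U:\vartheta\in\R\}$.

The wave $U$ is \emph{orbitally stable} if for each $\eps>0$ there is $\eta>0$ such that every maximal weak solution with $\|\Phi(0)-U\|_{H^1}<\eta$ is global and satisfies $\dist_{H^1}(\Phi(t),\Orb)<\eps$ for all $t$. It is \emph{orbitally unstable} if there are $\eps>0$ and data arbitrarily close to $U$ for which every maximal weak solution leaves the $\eps$-neighborhood of $\Orb$.
\end{definition}

Weak solutions exist for all data, for a time depending only on the $H^1$ norm \cite[Theorem 3.3.5]{Ca}. Hence a maximal one is either global or unbounded in $H^1$. When weak solutions are unique, as for $N=2$, $p=3$ \cite[Section 3.6]{Ca}, these are the usual notions.

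\begin{theorem}\label{thm:threshold}
Let $1+4/N\le p<2^*-1$. There is $\bar\rho=\bar\rho(N,p)\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $\rho>\bar\rho$, then for every domain $\Omega\subset B_1$ and every $V\in L^\infty(\Omega)$, every positive standing wave of mass $\rho$ is orbitally unstable.
\item If $0<\rho<\bar\rho$, there is a smooth domain $\Omega\subset B_1$ on which \eqref{eq:nls}, with $V=0$, has an orbitally stable positive standing wave of mass $\rho$. For $N\ge3$ the domain can be taken strictly star-shaped. For $N=2$ it can be taken to be a disc with finitely many circular holes.
\end{enumerate}
If $p=1+4/N$, point 1 holds for all bounded domains.
\end{theorem}

The next theorem locates the threshold. We write $|\Sp^N|$ for the area of the unit sphere of $\R^{N+1}$.

\begin{theorem}\label{thm:bounds}
If $p=1+4/N$, then
\[
\rho_c<\bar\rho\le\frac{N+2}{N+1}\Big(\frac N2\Big)^N|\Sp^N|<\Big(1+\frac2N\Big)\rho_c .
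\]
Moreover $\bar\rho(2,3)<12.05$. For every $1+4/N\le p<2^*-1$,
\begin{equation}\label{eq:general}
\bar\rho\le\Big(\frac N{p-1}\Big)^{\frac2{p-1}}\int_{\R^N}\Big(\frac2{1+|x|^2}\Big)^{\frac{2(p+1)}{p-1}}dx;
\end{equation}
in particular $\bar\rho(3,3)\le3\pi^2$.
\end{theorem}

\begin{remark}
In the plane $\rho_c\approx11.70$ \cite{We}. So some fiber transmits a stable positive mode above the critical power, but no cross-section and no linear trap can gain more than $3\%$. In any dimension a stable positive wave has mass less than $2\rho_c$, and $\bar\rho/\rho_c\to1$ as $N\to\infty$.
\end{remark}

\begin{corollary}\label{cor:main}
Let $p=1+4/N$.
\begin{enumerate}
\item On some smooth bounded domain, star-shaped if $N\ge3$, and with $V=0$, there is a nonempty open set of data in $H^1_0(\Omega,\C)$, all of mass larger than $\rho_c$, whose maximal weak solutions are global and bounded.
\item If $\rho>\bar\rho$, then $\E$ has no local minimizer on $\{\Q=\rho\}\subset H^1_0(\Omega,\C)$, whatever $\Omega$ and $V$ are.
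\end{enumerate}
\end{corollary}

These results come from a variational problem in which the equation no longer appears. Let $\U$ be the set of all positive first Dirichlet eigenfunctions of operators $-\Delta+W$, where the domain $D\subset B_1$ and the potential $W\in L^\infty(D)$ are arbitrary. We extend such functions by zero. For $u\in\U$ set
\begin{equation}\label{eq:kappa}
\kappa(u)=\inf\left\{\frac{\int u^2|\nabla g|^2}{(p-1)\int u^{p+1}g^2}:\ g\text{ locally Lipschitz on }\R^N,\ \int u^2g=0,\ gu\not\equiv0\right\}.
\end{equation}

\begin{theorem}\label{thm:formula}
The threshold in Theorem \ref{thm:threshold} is
\begin{equation}\label{eq:formula}
\bar\rho=\sup_{u\in\U}\ \kappa(u)^{\frac2{p-1}}\int u^2 .
\end{equation}
\end{theorem}

Formula \eqref{eq:formula} is an isoperimetric problem for a weighted spectral gap. We bound it with conformal test functions, an idea due to Hersch \cite{He} and applied to Schr\"odinger operators by El Soufi and Ilias \cite{EI}. To produce domains we replace a potential by many small holes, as in Cioranescu and Murat \cite{CM} and Dal Maso and Mosco \cite{DM}. For $N\ge3$ we use radial needles instead of holes, which keeps the domain star-shaped. The persistence of local minimizers under such limits follows the principle of Kohn and Sternberg \cite{KS}. The link between the second variation and the dynamics goes back to \cite{CL,GSS,Gr}; we include proofs that apply to weak solutions.

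\begin{remark}
We do not compute $\bar\rho$, and we do not treat the mass $\rho=\bar\rho$. For sign-changing or complex waves we prove only Corollary \ref{cor:main}, point 2. Nor do we extend the full classification of \cite{NTV} to convex domains. Uniqueness of the positive solution for $\lambda=0$ in convex planar domains was proved recently \cite{BCDT,CLPZZ}, but uniqueness and stability at every prescribed mass are not settled here. The domains that we construct are far from convex.
\end{remark}

Section \ref{sec:var} relates $\kappa$ to the second variation of the energy. The upper bounds are proved in Section \ref{sec:upper}, and the inequality $\bar\rho>\rho_c$ in Section \ref{sec:cross}. Section \ref{sec:domains} turns potentials into domains. Section \ref{sec:stab} deals with the dynamics and concludes the proofs. Appendix \ref{app} contains the facts that we need about $Z$.

\section{A variational problem with no fixed domain}\label{sec:var}

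From now on $\bar\rho$ is \emph{defined} by \eqref{eq:formula}. Elements of $\U$, and solutions of \eqref{eq:stat}, are bounded by Moser iteration, and they are of class $C^1$ inside their domain. So every solution of \eqref{eq:stat} in a domain $\Omega\subset B_1$ belongs to $\U$, with $W=V-U^{p-1}$. Conversely, every $u\in\U$ solves \eqref{eq:stat} on $D$ with $V=W+u^{p-1}$.

The class $\U$ is a cone, and
\begin{equation}\label{eq:homog}
\kappa(tu)=t^{1-p}\kappa(u)\qquad(t>0).
\end{equation}
If $p=1+4/N$, both $\kappa$ and the mass are invariant under $u\mapsto\sigma^{N/2}u(b+\sigma\,\cdot)$. In that case the restriction to subdomains of $B_1$ plays no role.

Let $U$ solve \eqref{eq:stat}. We set
\[
L_-=-\Delta+V+\lambda-U^{p-1},\qquad L_+=L_--(p-1)U^{p-1},
\]
and $U^\perp=\{\phi\in H^1_0(\Omega,\R):\int U\phi=0\}$. Since $U>0$ and $\Omega$ is connected, $0$ is the first eigenvalue of $L_-$ and it is simple. Hence $L_-$ is coercive on $U^\perp$ for the $H^1$ norm.

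\begin{lemma}\label{lem:kappa}
We have
\[
\kappa(U)=\min_{\phi\in U^\perp\setminus\{0\}}\frac{\langle L_-\phi,\phi\rangle}{(p-1)\int U^{p-1}\phi^2}>0 .
\]
Consequently $\kappa(U)<1$ if and only if the form of $L_+$ takes a negative value on $U^\perp$. Likewise $\kappa(U)>1$ if and only if this form is positive on $U^\perp\setminus\{0\}$, and then it is coercive on $U^\perp$.
\end{lemma}

\begin{proof}
Testing $L_-U=0$ with $g^2U$ gives $\langle L_-(gU),gU\rangle=\int U^2|\nabla g|^2$. The functions $gU$ with $g$ as in \eqref{eq:kappa} are dense in $U^\perp$: for $\phi\in C_c^\infty(\Omega)$, take $g=\phi/U-c$ with a suitable constant $c$. The minimum is attained by compactness. Finally, $\langle L_+\phi,\phi\rangle\ge(1-1/\kappa(U))\langle L_-\phi,\phi\rangle$ on $U^\perp$.
\end{proof}

The functional $\E+\frac\lambda2\Q$ is of class $C^2$ and has a critical point at $U$. Therefore, if $w=\alpha+i\beta$ and $\Q(U+w)=\Q(U)$, then
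\begin{equation}\label{eq:taylor}
\begin{gathered}
\int U\alpha=-\frac12\|w\|_{L^2}^2,\\
\E(U+w)-\E(U)=\frac12\langle L_+\alpha,\alpha\rangle+\frac12\langle L_-\beta,\beta\rangle+o(\|w\|_{H^1}^2).
\end{gathered}
\end{equation}
In particular, if $U$ is a local minimizer of $\E$ among real functions with the same mass, then $\kappa(U)\ge1$. In the other direction we have the following.

\begin{lemma}\label{lem:well}
Let $\kappa(U)>1$. There is $\delta>0$ such that every $v\in H^1_0(\Omega,\C)$ with
\[
\Q(v)=\Q(U),\qquad \E(v)\le\E(U),\qquad \dist_{L^{p+1}}(v,\Orb)\le\delta
\]
belongs to $\Orb$.
\end{lemma}

\begin{proof}
Otherwise there are $v_n\notin\Orb$ that satisfy the first two conditions and converge to $U$ in $L^{p+1}$. The energy bound gives $\limsup\|\nabla v_n\|_{L^2}\le\|\nabla U\|_{L^2}$, so $v_n\to U$ in $H^1$. After multiplying $v_n$ by phases tending to $1$, we may assume $\operatorname{Im}v_n\in U^\perp$. Then \eqref{eq:taylor} and the coercivity of $L_\pm$ on $U^\perp$ give $\E(v_n)-\E(U)\ge c\|v_n-U\|_{H^1}^2>0$ for large $n$, a contradiction.
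\end{proof}

\section{Upper bounds by conformal test functions}\label{sec:upper}

For $b\in\R^N$ and $\sigma>0$ put
\[
\omega(x)=\frac{2\sigma^2}{\sigma^2+|x-b|^2},\qquad X(x)=\Big(\omega\,\frac{x-b}\sigma,\ 1-\omega\Big)\in\R^{N+1}.
\]
The map $X$ is an inverse stereographic projection. It satisfies
\begin{equation}\label{eq:stereo}
|X|=1,\qquad\sum_{i=1}^{N+1}|\nabla X_i|^2=\frac{N\omega^2}{\sigma^2},\qquad|\nabla\omega|^2=\frac{\omega^3(2-\omega)}{\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:hersch}
Let $u\in\U$ with $\kappa(u)=1$, and let $0\le s\le1$. There are $b$ and $\sigma$ such that
\begin{gather}
\int u^2\omega^{-s}X=0,\label{eq:center}\\
(p-1)\int u^{p+1}\omega^{-2s}\le\frac1{\sigma^2}\int u^2\omega^{-2s}\big(N\omega^2+s^2\omega(2-\omega)\big).\label{eq:test}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell(t)=\int_1^t\tau^{s-1}d\tau$, so that $\ell(t)\ge\log t$, and consider
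\[
I(b,\sigma)=\int u^2\,\ell\Big(\frac\sigma\omega\Big),\qquad\text{where}\quad\frac\sigma\omega=\frac{\sigma^2+|x-b|^2}{2\sigma}\ge\max\Big\{\frac\sigma2,\ |x-b|,\ \frac{|x-b|^2}{2\sigma}\Big\}.
\]
The function $u$ is bounded and has compact support. Hence $I\to+\infty$ if $\sigma\to\infty$, if $|b|\to\infty$, or if $\sigma\to0$ with $b$ bounded. So $I$ has a minimum point. Since $\nabla_{b,\sigma}(\sigma/\omega)=-X/\omega$, the condition $\nabla I=0$ is \eqref{eq:center}.

We can therefore use $g=\omega^{-s}X_i$ in \eqref{eq:kappa}. Summing over $i$, and using \eqref{eq:stereo} together with $\sum_iX_i\nabla X_i=0$, we obtain \eqref{eq:test}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $p\ge1+4/N$, then \eqref{eq:general} holds. Its right-hand side equals $\frac{N+2}{N+1}(N/2)^N|\Sp^N|$ when $p=1+4/N$, and $3\pi^2$ when $N=p=3$.
\end{proposition}

\begin{proof}
By \eqref{eq:homog} it suffices to bound $\rho=\int u^2$ when $\kappa(u)=1$. We apply Lemma \ref{lem:hersch} with $s=0$ and set $J=\int u^2\omega^2$. The last component of \eqref{eq:center} reads $\int u^2\omega=\rho$, so $\rho\le J$ by the Cauchy--Schwarz inequality.

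Let $m=2(p+1)/(p-1)$, and note that $m>N$. By H\"older's inequality and \eqref{eq:test},
\[
J\le\Big(\int u^{p+1}\Big)^{\frac2{p+1}}\Big(\int_{\R^N}\omega^m\Big)^{\frac{p-1}{p+1}}
\le\Big(\frac{NJ}{(p-1)\sigma^2}\Big)^{\frac2{p+1}}\Big(\int_{\R^N}\omega^m\Big)^{\frac{p-1}{p+1}}.
\]
Hence
\[
\rho\le J\le\Big(\frac N{p-1}\Big)^{\frac2{p-1}}\sigma^{N-\frac4{p-1}}\int_{\R^N}\Big(\frac2{1+|x|^2}\Big)^mdx .
\]

The exponent of $\sigma$ is nonnegative, and we claim that $\sigma\le1$. Indeed $X_{N+1}=\frac\omega2(|x-b|^2/\sigma^2-1)$. So \eqref{eq:center} says that the probability measure $\rho^{-1}u^2\omega\,dx$ has mean $b$ and variance $\sigma^2$. This measure is supported in $\overline B_1$, and the claim follows. This proves \eqref{eq:general}.

By stereographic projection the last integral equals $\int_{\Sp^N}(1-X_{N+1})^{m-N}$. If $p=1+4/N$, then $m-N=2$ and the integral is $(1+\frac1{N+1})|\Sp^N|$. If $N=p=3$, then $m-N=1$ and it is $|\Sp^3|=2\pi^2$.
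\end{proof}

In the plane a different exponent $s$ gives a much better bound.

\begin{proposition}\label{prop:plane}
If $N=2$ and $p=3$, then $\bar\rho<12.05$.
\end{proposition}

\begin{proof}
Let $\kappa(u)=1$ and apply Lemma \ref{lem:hersch} with $s=1/2$. By scale invariance we may take $b=0$ and $\sigma=1$. We obtain
\[
\int u^2\big(\omega^{1/2}-\omega^{-1/2}\big)=0,\qquad\int\frac{u^4}\omega\le\int u^2\Big(\frac78\omega+\frac14\Big).
\]
Put $y=\omega^{1/2}$ and $h(y)=\frac65+\frac7{10}y^2+y-\frac1y$. We add to $\int u^2$ the first integral, and $\frac45$ times the difference of the two sides of the inequality. Maximizing pointwise in $u^2\ge0$ then gives
\[
\int u^2\le\int\Big(h\,u^2-\frac45\,\frac{u^4}\omega\Big)dx\le\frac5{16}\int_{\R^2}\omega\,(h^+)^2dx=\frac{5\pi}4\int_0^{\sqrt2}h^+(y)^2\,\frac{dy}y .
\]
The function $h$ is increasing and $h(1/2)<0$. Moreover
\[
\frac{h(y)^2}y=\frac{49}{100}y^3+\frac75y^2+\frac{67}{25}y+1-\frac{14}{25y}-\frac{12}{5y^2}+\frac1{y^3}.
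\]
Thus the last integral is at most
\[
\int_{1/2}^{\sqrt2}h^2\,\frac{dy}y=\frac{47}{15}\sqrt2-\frac{21}{25}\log2-\frac{2999}{3840}<3.068 ,
\]
and $\frac{5\pi}4\cdot3.068<12.049$.
\end{proof}

\section{Crossing the critical mass}\label{sec:cross}

In this section $p=1+4/N$. We write $\E_0$ for the energy on $\R^N$ with $V=0$, and $Z_{\sigma,b}=\sigma^{-N/2}Z((\cdot-b)/\sigma)$. At mass $\rho_c$ we have $\E_0\ge0$, and $\E_0$ vanishes on the family $Z_{\sigma,b}$ (see Appendix \ref{app}). We look for a small potential that holds both the position and the width of the soliton against a small excess of mass.

\begin{lemma}\label{lem:V}
There is a radial $V\in C_c^\infty(\R^N)$ such that, if
\[
\G(w)=\frac12\int Vw^2-\frac1{p+1}\int|w|^{p+1},
\]
then $(\sigma,b)\mapsto\G(Z_{\sigma,b})$ has a strict local minimum at $(1,0)$.
\end{lemma}

\begin{proof}
We have $\G(Z_{\sigma,b})=\frac12\int VZ_{\sigma,b}^2-c\,\sigma^{-2}$ with $c>0$. Consider the radial functions
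\[
f_1=\partial_\sigma Z_{\sigma,0}^2\big|_{\sigma=1},\qquad f_2=\partial_\sigma^2Z_{\sigma,0}^2\big|_{\sigma=1},\qquad f_3=\Delta(Z^2).
\]
As $r\to\infty$ we have $Z'/Z\to-1$ and $Z''/Z\to1$. Hence $f_1\sim2rZ^2$, $f_2\sim4r^2Z^2$ and $f_3\sim4Z^2$. The three functions are therefore linearly independent, and we can choose a radial $V\in C_c^\infty$ with
\[
\int Vf_1=-4c,\qquad\int Vf_2>12c,\qquad\int Vf_3>0 .
\]
At $(1,0)$ the first $\sigma$-derivative of $\G(Z_{\sigma,b})$ then vanishes, and the second is positive. By radial symmetry the $b$-gradient and the mixed derivatives vanish, and the Hessian in $b$ is $\frac1{2N}\int Vf_3$ times the identity.
\end{proof}

\begin{proposition}\label{prop:cross}
If $p=1+4/N$, then $\bar\rho>\rho_c$.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma \ref{lem:V}. The set of $(\sigma,b)$ with $\|Z_{\sigma,b}-Z\|_{L^{p+1}}\le\delta$ shrinks to $(1,0)$ as $\delta\to0$. Fix $\delta<\|Z\|_{L^{p+1}}$ so small that $(1,0)$ is the only minimum point of $\G(Z_{\sigma,b})$ on this set. For small $\eps>0$ we minimize $\E_0+\eps\G$ on
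\[
\mathcal K_\eps=\big\{w\in H^1_0(B_{1/\eps},\R):\ \Q(w)=\rho_c,\ \|w-Z\|_{L^{p+1}(\R^N)}\le\delta\big\}.
\]
A normalized cutoff of $Z$ belongs to $\mathcal K_\eps$, and its $H^1$ distance from $Z$ is exponentially small in $1/\eps$. Since $\mathcal K_\eps$ is bounded in $L^{p+1}$, the direct method gives a minimizer $w_\eps$. We may take $w_\eps\ge0$, and we have
\[
\E_0(w_\eps)+\eps\G(w_\eps)\le\eps\G(Z)+o(\eps).
\]

Now $\E_0(w_\eps)\ge0$, and $\G$ is bounded on $\mathcal K_\eps$ uniformly in $\eps$. Hence $\E_0(w_\eps)\to0$, the functions $w_\eps$ are bounded in $H^1$, and $\limsup\G(w_\eps)\le\G(Z)$. Any weak limit $w$ satisfies $\|w-Z\|_{L^{p+1}}\le\delta$, so $w\ne0$. By Lemma \ref{lem:compact} the convergence is strong and $w=Z_{\sigma,b}$. Then $\G(w)\le\G(Z)$, and our choice of $\delta$ forces $w=Z$.

So the constraint involving $\delta$ is not active when $\eps$ is small. For the energy with potential $\eps V$ we have
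\[
\E\big((1+\eps)^{N/4}w\big)=(1+\eps)^{N/2}\big(\E_0(w)+\eps\G(w)\big).
\]
Therefore $U=(1+\eps)^{N/4}w_\eps$ is a local minimizer of this energy at fixed mass on $B_{1/\eps}$. It is a positive solution of \eqref{eq:stat} with $\kappa(U)\ge1$. After rescaling to $B_1$, we conclude that $\bar\rho\ge\Q(U)=(1+\eps)^{N/2}\rho_c$.
\end{proof}

\section{From potentials to domains}\label{sec:domains}

In this section $1<p<2^*-1$ and all functions are real. A \emph{pair} $(\Omega,V)$ consists of a domain $\Omega\subset B_1$ and a potential $V\in L^\infty(\Omega)$. Its form is $\q(v)=\int(|\nabla v|^2+Vv^2)$ for $v\in H^1_0(\Omega)$, and $\q=+\infty$ on the rest of $L^2(B_1)$.

We call the pair \emph{$\rho$-stable} if \eqref{eq:stat} has a solution with $\Q(U)=\rho$ and $\kappa(U)>1$. This property is not affected by adding a constant to $V$. Our goal is the following.

\begin{proposition}\label{prop:realize}
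If some pair is $\rho$-stable, then there is a $\rho$-stable pair $(\Omega,0)$ with $\Omega$ as in Theorem \ref{thm:threshold}, point 2.
\end{proposition}

We write $(\Omega_n,V_n)\to(\Omega,V)$ if the $V_n$ are uniformly bounded from below and the following two conditions hold:
\begin{itemize}
\item[(M1)] $\q(v)\le\liminf\q_n(v_n)$ whenever $v_n\to v$ in $L^2$;
\item[(M2)] for each $v\in H^1_0(\Omega)$ there are $v_n\to v$ in $L^2$ with $\limsup\q_n(v_n)\le\q(v)$.
\end{itemize}
By a diagonal argument it is enough to check (M2) for $v\in C_c^\infty(\Omega)$, and up to an arbitrarily small error.

\begin{lemma}\label{lem:persist}
If $(\Omega_n,V_n)\to(\Omega,V)$ and $(\Omega,V)$ is $\rho$-stable, then $(\Omega_n,V_n)$ is $\rho$-stable for large $n$.
\end{lemma}

\begin{proof}
A sequence that is bounded in $L^2$ and has $\q_n(v_n)\le C$ is bounded in $H^1_0(B_1)$. It is therefore precompact in $L^{p+1}$.

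Let $U$ be the given solution and let $\delta$ be as in Lemma \ref{lem:well}. We minimize the energy $\E_n$ of the $n$-th pair on
\[
\{v\in H^1_0(\Omega_n):\ \Q(v)=\rho,\ \|v-U\|_{L^{p+1}}\le\delta\}.
\]
By (M2) this set is nonempty for large $n$, and there are minimizers $U_n\ge0$ with $\limsup\E_n(U_n)\le\E(U)$. By (M1) and Lemma \ref{lem:well}, every $L^{p+1}$ limit of $U_n$ equals $U$. So $U_n\to U$ in $L^{p+1}$ and $\q_n(U_n)\to\q(U)$. For large $n$ the constraint involving $\delta$ is not active. Hence $U_n$ is a positive solution of \eqref{eq:stat} for the $n$-th pair, with multiplier
\[
\lambda_n=\rho^{-1}\Big(\int U_n^{p+1}-\q_n(U_n)\Big)\to\lambda .
\]

Suppose that $\kappa(U_n)\le1$ along a subsequence. By Lemma \ref{lem:kappa} there are $\phi_n\in U_n^\perp$ with $\|\phi_n\|_{L^2}=1$ and
\[
\q_n(\phi_n)+\lambda_n\le p\int U_n^{p-1}\phi_n^2\le C\|\phi_n\|_{L^{p+1}}^2\le\frac12\|\nabla\phi_n\|_{L^2}^2+C'.
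\]
The last step is interpolation, using $p+1<2^*$. So $\phi_n\to\phi$ in $L^{p+1}$ along a further subsequence. By (M1), $\phi\in U^\perp\setminus\{0\}$ and $\langle L_+\phi,\phi\rangle\le0$. This contradicts $\kappa(U)>1$.
\end{proof}

We shall use three elementary instances of convergence.
\begin{itemize}
\item[(a)] If $\Omega_n$ increases to $\Omega$, then $(\Omega_n,V)\to(\Omega,V)$.
\item[(b)] If $V_n\to V$ boundedly and almost everywhere, then $(\Omega,V_n)\to(\Omega,V)$.
\item[(c)] If $\Omega$ is smooth, then $(B_1,V\mathbf 1_\Omega+n\mathbf 1_{B_1\setminus\Omega})\to(\Omega,V)$. Indeed, an $H^1$ function that vanishes almost everywhere outside $\Omega$ belongs to $H^1_0(\Omega)$.
\end{itemize}
The next lemma is the construction of \cite{CM}. We give its proof because we need it on the sphere.

\begin{lemma}\label{lem:holes}
Let $\Sigma$ be the unit disc of $\R^2$ or a sphere of dimension at least $2$, and let $W\ge0$ be continuous on $\overline\Sigma$. There are finite unions $K_n\subset\Sigma$ of disjoint closed balls, and Lipschitz functions $w_n:\Sigma\to[0,1]$ vanishing on $K_n$, such that:
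\begin{itemize}
\item[(i)] $w_n\rightharpoonup1$ in $H^1(\Sigma)$, and $\int\psi|\nabla w_n|^2\to\int\psi W$ for every $\psi\in C(\overline\Sigma)$;
\item[(ii)] if, along a subsequence, $v_n\rightharpoonup v$ in $H^1(\Sigma)$ and $v_n=0$ on $K_n$, then
\[
\liminf\int|\nabla v_n|^2\ge\int\big(|\nabla v|^2+Wv^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\dim\Sigma$ and $\eps=1/n$. Choose a maximal $2\eps$-separated set $\{x_i\}$ in $\Sigma$. Let $A_i$ be the ball of radius $\eps$ about $x_i$, and let $c_i\le C\eps^d$ be the integral of $W$ over the Voronoi cell of $x_i$. We discard the indices with $c_i=0$ and, in the disc, those with $\overline A_i\not\subset\Sigma$. Then $\sum c_i\delta_{x_i}\rightharpoonup W$.

On $A_i$ we use normal coordinates, in which the metric is Euclidean up to a factor $1+O(\eps^2)$. Since $d\ge2$, there is a concentric closed ball whose Euclidean capacity relative to $A_i$ is $c_i$. Let $K_n$ be the union of these balls. Let $1-w_n$ be the corresponding Euclidean capacitary potential in each $A_i$, and $0$ elsewhere. Then $\int_{A_i}|\nabla w_n|^2=(1+O(\eps^2))c_i$, and Poincar\'e's inequality gives $\int(1-w_n)^2\le C\eps^2$. This proves (i).

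Let now $\psi_n\rightharpoonup\psi$ in $H^1$, with $\psi_n=0$ on $K_n$. We write $m_S$ for the Euclidean mean over $S$. The flux of $w_n$ through $\partial A_i$ is $c_i$, so integration by parts gives
\[
\int\nabla w_n\cdot\nabla\psi_n=\sum_ic_i\,m_{\partial A_i}\psi_n+O(\eps^2).
\]
By the trace and Poincar\'e inequalities,
\[
|m_{\partial A_i}\psi_n-m_{A_i}\psi_n|\le C\eps^{1-d/2}\|\nabla\psi_n\|_{L^2(A_i)}.
\]
So replacing $\partial A_i$ by $A_i$ changes the sum by $O(\eps)$. The functions $\sum c_i\mathbf 1_{A_i}/|A_i|$ are bounded and converge weakly to $W$, while $\psi_n\to\psi$ in $L^2$. Thus $\int\nabla w_n\cdot\nabla\psi_n\to\int W\psi$.

We apply this to $\psi_n=\phi v_n$, with $\phi\in C^\infty(\overline\Sigma)$. Together with (i), it yields
\begin{align*}
\int|\nabla v_n|^2&\ge2\int\nabla v_n\cdot\nabla(w_n\phi)-\int|\nabla(w_n\phi)|^2\\
&\to2\int(\nabla v\cdot\nabla\phi+Wv\phi)-\int(|\nabla\phi|^2+W\phi^2).
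\end{align*}
Letting $\phi\to v$ in $H^1$ gives (ii).
\end{proof}

For $N\ge3$ we apply the lemma on $\Sp^{N-1}$ and extend the holes radially. We write $x=r\theta$. For a lower semicontinuous function $R:\Sp^{N-1}\to(0,1]$, we set $\Omega_R=\{r\theta:0\le r<R(\theta)\}$, which is a star-shaped domain.

\begin{lemma}\label{lem:needles}
Let $N\ge3$, $0<r_0<1$ and $V\in L^\infty(B_1)$. Let $W\ge0$ be continuous on $\Sp^{N-1}$, with $K_n$ as in Lemma \ref{lem:holes}. Put $R_n=\min\{R,r_0\}$ on $K_n$, and $R_n=R$ elsewhere. Then $R_n$ is lower semicontinuous, and
\[
(\Omega_{R_n},V)\to\big(\Omega_R,\ V+r^{-2}W(\theta)\mathbf 1_{\{r>r_0\}}\big).
\]
\end{lemma}

\begin{proof}
Semicontinuity holds because $K_n$ is closed.

To prove (M1), we may assume that $\q_n(v_n)$ has a finite limit, that $v_n\rightharpoonup v$ in $H^1_0(\Omega_R)$, and that $v_n(r\,\cdot)\to v(r\,\cdot)$ in $L^2(\Sp^{N-1})$ for almost every $r$. For almost every $r>r_0$, the functions $v_n(r\,\cdot)$ belong to $H^1(\Sp^{N-1})$ and vanish on $K_n$. Lemma \ref{lem:holes}(ii) and Fatou's lemma give
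\[
\liminf\int_{\{r>r_0\}}r^{-2}|\nabla_\theta v_n|^2dx\ge\int_{\{r>r_0\}}r^{-2}\big(|\nabla_\theta v|^2+Wv^2\big)dx .
\]
The remaining terms of $\q_n$ are weakly lower semicontinuous.

To prove (M2), let $v\in C_c^\infty(\Omega_R)$. Take a smooth function $\chi(r)\in[0,1]$ that equals $1$ for $r\ge r_0$ and $0$ for $r\le r_0-\eta$, where $0<\eta<r_0$. The function $v_n=v\,(1-\chi(r)(1-w_n(\theta)))$ is Lipschitz and vanishes outside $\Omega_{R_n}$, so it belongs to $H^1_0(\Omega_{R_n})$. By Lemma \ref{lem:holes}(i), $v_n\to v$ in $L^2$ and
\[
\int|\nabla v_n|^2\to\int\big(|\nabla v|^2+\chi^2r^{-2}Wv^2\big).
\]
It remains to let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
We apply Lemma \ref{lem:persist} finitely many times. By (a), we may assume that the domain of the given pair is smooth. By (c), we may then replace it by $B_1$. By (b), we may then assume that $V\in C^\infty(\overline B_1)$. After adding a constant, we also have
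\[
V\ge0,\qquad\partial_r(r^2V)=r(2V+r\partial_rV)\ge0 .
\]

If $N=2$, we use Lemma \ref{lem:holes} with $\Sigma=B_1$ and $W=V$. It gives $(B_1\setminus K_n,0)\to(B_1,V)$, where (M2) is checked with the functions $w_nv$. This concludes the proof in the plane.

Let $N\ge3$. For $k\ge2$ put $r_j=j/k$ and
\[
W_j(\theta)=r_j^2V(r_j\theta)-r_{j-1}^2V(r_{j-1}\theta)\ge0,\qquad V_k=r^{-2}\sum_{j=1}^{k-1}W_j(\theta)\mathbf 1_{\{r>r_j\}}.
\]
Then $0\le V_k\le V$ and $V_k\to V$ almost everywhere. By (b), the pair $(B_1,V_k)$ is $\rho$-stable for some $k$. We now remove the $k-1$ terms of $V_k$ one at a time by Lemma \ref{lem:needles}. This leaves a $\rho$-stable pair $(\Omega_R,0)$.

Finally, $R$ is the limit of an increasing sequence of smooth positive functions $R^{(m)}$. By (a), the pair $(\Omega_{R^{(m)}},0)$ is $\rho$-stable for large $m$. Its domain is smooth and strictly star-shaped.
\end{proof}

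\section{Stability results}\label{sec:stab}

Let $U$ solve \eqref{eq:stat}. By compactness of the Sobolev embedding, every weak solution is continuous in time with values in $L^{p+1}$.

\begin{proposition}\label{prop:stable}
If $\kappa(U)>1$, then $U$ is orbitally stable.
\end{proposition}

\begin{proof}
Suppose that there are weak solutions with $\Phi_n(0)\to U$, and times $t_n$, such that $\dist_{H^1}(\Phi_n(t_n),\Orb)\ge\eps$. Let $\delta$ be as in Lemma \ref{lem:well}. Let $s_n$ be the first time in $[0,t_n]$ at which $\dist_{L^{p+1}}(\Phi_n,\Orb)=\delta$. If there is no such time, let $s_n=t_n$.

The functions $v_n=\Phi_n(s_n)$ are bounded in $L^{p+1}$, and $\limsup\E(v_n)\le\E(U)$. So they are bounded in $H^1$. Any weak limit satisfies the assumptions of Lemma \ref{lem:well}, and hence belongs to $\Orb$. The energy bound then makes the convergence strong in $H^1$. This contradicts the definition of $s_n$ in both cases.

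Thus maximal weak solutions that start near $U$ stay near $\Orb$. Being bounded, they are global.
\end{proof}

\begin{proposition}\label{prop:unstable}
If $\kappa(U)<1$, then $U$ is orbitally unstable.
\end{proposition}

\begin{proof}
In this proof $\|\cdot\|$ is the $H^1$ norm.

\emph{Step 1: the nonpositive modes.} Let $G$ be the inverse of $L_-$ on $U^\perp$. The form $\langle G\phi,\psi\rangle$ is a scalar product on $U^\perp$, and it is compact with respect to the $H^1$ norm. We have $\|\phi\|_{L^2}^4\le\langle L_-\phi,\phi\rangle\langle G\phi,\phi\rangle$. Hence $L_++CG$ is coercive on $U^\perp$ for large $C$.

By the spectral theorem there are $\mu_1\le\mu_2\le\dots\to\infty$ and a complete system $e_j\in U^\perp$ such that
\[
\langle Ge_j,e_k\rangle=\delta_{jk},\qquad\langle L_+e_j,\phi\rangle=\mu_j\langle Ge_j,\phi\rangle\quad\text{for all }\phi\in U^\perp .
\]
By Lemma \ref{lem:kappa}, $\mu_1=-\gamma^2$ for some $\gamma>0$. Let $m$ be the number of indices with $\mu_j\le0$. Then
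\begin{equation}\label{eq:garding}
\langle L_+\phi,\phi\rangle\ge c\|\phi\|^2-C\sum_{j\le m}\langle Ge_j,\phi\rangle^2\qquad\text{for all }\phi\in U^\perp.
\end{equation}

\emph{Step 2: a finite-dimensional system.} Let $\Phi$ be a maximal weak solution with $\Q(\Phi(0))=\Q(U)$ and $\E(\Phi(0))\le\E(U)$. Suppose that it stays in the $\eps$-neighborhood of $\Orb$, where $\eps$ is small. Then $\Phi$ is global. The phase $\vartheta(t)=\arg\int\Phi U$ is of class $C^1$, and we write
\[
\Phi=e^{i\vartheta}(U+w),\qquad w=\alpha+i\beta,\qquad\beta\in U^\perp,\qquad\|w\|\le C\eps .
\]
The nonlinearity is of class $C^1$ from $L^{p+1}$ to $L^{(p+1)/p}$. So, with $\nu=\dot\vartheta-\lambda$, we have in $H^{-1}$
\[
\dot\alpha=L_-\beta+\nu\beta+o(\|w\|),\qquad\dot\beta=-L_+\alpha-\nu(U+\alpha)+o(\|w\|).
\]
Testing the second equation with $U$ gives $\nu=O(\|w\|)$. By \eqref{eq:taylor}, $\alpha$ lies within $O(\|w\|^2)$ of $U^\perp$. For $\alpha_j=\langle\alpha,Ge_j\rangle$ and $\beta_j=\langle\beta,e_j\rangle$ we therefore get
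\[
\dot\alpha_j=\beta_j+o(\|w\|),\qquad\dot\beta_j=-\mu_j\alpha_j+o(\|w\|).
\]

Since $\E(\Phi(t))\le\E(U)$, formulas \eqref{eq:taylor} and \eqref{eq:garding} give $\|w\|^2\le C\sum_{j\le m}\alpha_j^2$. Hence the vector $\xi=(\alpha_j,\beta_j)_{j\le m}$ is comparable in size to $\|w\|$, and
\[
\dot\xi=A\xi+o(|\xi|).
\]
The eigenvalues of the constant matrix $A$ are $\pm\sqrt{-\mu_j}$, $j\le m$. The largest is $\gamma$, and it is semisimple.

\emph{Step 3: exponential growth.} Split $\xi=\xi'+\xi''$, where $\xi'$ lies in the eigenspace of $\gamma$ and $\xi''$ in the sum of the other generalized eigenspaces. Choose a scalar product for which the splitting is orthogonal and $A\xi''\cdot\xi''\le\gamma'|\xi''|^2$ with $0\le\gamma'<\gamma$. Let $y=|\xi'|^2-|\xi''|^2$. If $\eps$ is small, then
\[
\dot y\ge(\gamma+\gamma')y+(\gamma-\gamma')|\xi|^2-o(|\xi|^2)\ge(\gamma+\gamma')y .
\]
Since $y$ is bounded, we must have $y(0)\le0$.

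On the other hand, take as initial datum $U+\tau(e_1+i\gamma_0Ge_1)$, normalized to have the mass of $U$. Here $0<\gamma_0<\gamma$ and $\tau>0$ is small. By \eqref{eq:taylor} its energy is
\[
\E(U)+\tfrac12(\gamma_0^2-\gamma^2)\tau^2+o(\tau^2)<\E(U).
\]
Moreover $(\alpha_1,\beta_1)=\tau(1,\gamma_0)+o(\tau)$, and the other components of $\xi$ are $o(\tau)$. The vector $(1,\gamma)$ is an eigenvector for $\gamma$. So $y(0)>0$ if $\gamma_0$ is fixed close to $\gamma$ and $\tau$ is small. Every maximal weak solution with such a datum must therefore leave the $\eps$-neighborhood of $\Orb$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:threshold}, \ref{thm:bounds} and \ref{thm:formula}]
Recall that $\bar\rho$ is defined by \eqref{eq:formula}. It is positive by Lemma \ref{lem:kappa} and finite by Proposition \ref{prop:upper}.

Let $U$ solve \eqref{eq:stat} in $\Omega\subset B_1$, with mass $\rho>\bar\rho$. Then $\kappa(U)^{2/(p-1)}\rho\le\bar\rho$, so $\kappa(U)<1$, and Proposition \ref{prop:unstable} applies. If $p=1+4/N$, any bounded domain can be rescaled into $B_1$ without changing the mass or $\kappa$.

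Let $0<\rho<\bar\rho$. By \eqref{eq:formula} and \eqref{eq:homog} there is $u\in\U$ with mass $\rho$ and $\kappa(u)>1$. This function solves \eqref{eq:stat} for some pair, which is therefore $\rho$-stable. Propositions \ref{prop:realize} and \ref{prop:stable} now give point 2 of Theorem \ref{thm:threshold}.

The bounds of Theorem \ref{thm:bounds} follow from Propositions \ref{prop:upper}, \ref{prop:plane} and \ref{prop:cross}, together with Lemma \ref{lem:rhoc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For point 1, take a small neighborhood of a stable wave whose mass lies in $(\rho_c,\bar\rho)$.

For point 2, let $\Psi$ be a local minimizer with multiplier $\lambda$. Then $L\Psi=0$, where $L=-\Delta+V+\lambda-|\Psi|^{p-1}$. The second variation of $\E+\frac\lambda2\Q$ at $\Psi$ is bounded above by the form of $L$. An eigenfunction of $L$ with a negative eigenvalue would be orthogonal to $\Psi$, hence tangent to the constraint, and this would contradict minimality. So $\Psi$ is a first eigenfunction of $L$, and $\Psi=e^{i\vartheta}U$ with $U>0$. Minimality gives $\kappa(U)\ge1$, whence $\rho\le\bar\rho$.
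\end{proof}

\appendix
\section{Gagliardo--Nirenberg and Sobolev inequalities}\label{app}

Let $p=1+4/N$. The sharp Gagliardo--Nirenberg inequality \cite{We} states that
\begin{equation}\label{eq:gn}
\E_0(v)\ge\frac12\Big(1-\Big(\frac{\Q(v)}{\rho_c}\Big)^{2/N}\Big)\int_{\R^N}|\nabla v|^2\qquad\text{for all }v\in H^1(\R^N).
\end{equation}
By \cite{We,Kw}, the nonnegative functions with $\Q=\rho_c$ and $\E_0=0$ are exactly the $Z_{\sigma,b}$. The following consequence is well known.

\begin{lemma}\label{lem:compact}
Let $w_n\ge0$, $\Q(w_n)=\rho_c$, $\E_0(w_n)\to0$ and $w_n\rightharpoonup w\ne0$ in $H^1(\R^N)$. Then $w_n\to w$ in $H^1$, and $w=Z_{\sigma,b}$ for some $\sigma$ and $b$.
\end{lemma}

\begin{proof}
By the Brezis--Lieb lemma \cite{BL}, $\E_0(w)+\E_0(w_n-w)\to0$ and $\Q(w_n-w)\to\rho_c-\Q(w)<\rho_c$. By \eqref{eq:gn} both energies are nonnegative for large $n$. So $\E_0(w)=0$, and \eqref{eq:gn} gives $\nabla(w_n-w)\to0$ in $L^2$. Since $w\ne0$, \eqref{eq:gn} also forces $\Q(w)=\rho_c$. This gives convergence in $L^2$.
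\end{proof}

The last estimate uses the standard device of deducing Gagliardo--Nirenberg inequalities from the Sobolev inequality in a higher dimension (see \cite{BGL}).

\begin{lemma}\label{lem:rhoc}
We have $\displaystyle\rho_c>\frac N{N+1}\Big(\frac N2\Big)^N|\Sp^N|$.
\end{lemma}

\begin{proof}
The equation for $Z$ and the identity $\E_0(Z)=0$ give
\[
\int|\nabla Z|^2=\frac N2\rho_c,\qquad\int Z^{p+1}=\frac{N+2}2\rho_c .
\]
For $F(x,z)=Z(x)e^{-|z|^2/2}$ on $\R^N\times\R^2$ we obtain
\[
\int|\nabla F|^2=\frac{N+2}2\,\pi\rho_c,\qquad\int F^{p+1}=\frac N2\,\pi\rho_c .
\]
The exponent $p+1$ is the Sobolev exponent in dimension $N+2$, and $F$ is not an extremal. So the sharp Sobolev inequality \cite{Ta} gives
\[
\frac{N(N+2)}4\,|\Sp^{N+2}|^{\frac2{N+2}}\Big(\frac N2\pi\rho_c\Big)^{\frac N{N+2}}<\frac{N+2}2\,\pi\rho_c .
\]
This is equivalent to $\pi\rho_c>(N/2)^{N+1}|\Sp^{N+2}|$. Since $|\Sp^{N+2}|=\frac{2\pi}{N+1}|\Sp^N|$, the lemma follows.
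\end{proof}

\end{document}
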